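\documentclass[a4paper,12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[hmargin=1in,vmargin=1in,nohead]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Esp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\ev}{\mathbf e}
\newcommand{\ex}{\mathrm e}
\newcommand{\G}{\mathcal G}
\newcommand{\nor}{\mathrm n}
\newcommand{\tg}{\mathrm t}
\newcommand{\n}{\mathbf n}

\title{\bf Excursions of the Langevin process from a corner\\ and the heated granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a mechanical system with finitely many unilateral constraints, driven by a white noise, whose impacts have arbitrary restitution coefficients in $[0,1]$. We prove that the motion exists for all times and is unique in law, from every initial state. In particular, $N$ inelastic hard spheres heated by a white noise form a well-defined strong Markov process, in any dimension and through inelastic collapse. The case of one particle on a half-line is due to Bertoin and Jacob. The proof rests on a description of the excursions of the Langevin process from the apex of a polyhedral cone.
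\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous consid\'erons un syst\`eme m\'ecanique soumis \`a un bruit blanc et \`a un nombre fini de contraintes unilat\'erales, avec des coefficients de restitution quelconques dans $[0,1]$. Nous montrons l'existence globale et l'unicit\'e en loi du mouvement. En particulier, $N$ sph\`eres dures in\'elastiques chauff\'ees par un bruit blanc forment un processus fortement markovien, bien d\'efini au-del\`a de l'effondrement in\'elastique. La preuve repose sur l'\'etude des excursions du processus de Langevin hors du sommet d'un c\^one poly\'edral.
\end{abstract}

\vspace{9pt}\noindent{\bf Key words.} Langevin process, second order reflection, inelastic collapse, granular gas, entrance law, uniqueness in law.

\section{Introduction}

A particle pushed by a white noise has a Brownian velocity. Its position
$$X_t=x+\int_0^t(v+B_s)\,ds$$
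is the Langevin process, and position and velocity together form the Kolmogorov process. Maury \cite{Maury} asked whether this motion still makes sense in front of an inelastic wall. The trouble is that the impacts may leave the particle at rest against the wall, and from that state the deterministic equation can have several solutions, even for a $C^\infty$ force \cite{Bressan,Ballard}. For one particle on a half-line and a completely inelastic wall, Bertoin \cite{Be1,Be2} proved existence and uniqueness in law, and Jacob \cite{J0} gave several descriptions of the It\^o excursion measure. Jacob \cite{J1,J2} then treated a restitution coefficient $c>0$. The bounces bring the particle to rest if and only if $c<\ex^{-\pi/\sqrt3}$, as predicted in \cite{CSB}. These works use a time change or explicit formulas which are special to dimension one. See also \cite{HJV} for the associated Fokker--Planck equation and \cite{BJ} for elastic reflection in a smooth domain.

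The systems behind Maury's question have many grains. Inelastic hard spheres, each driven by its own white noise, are the standard model of a heated granular gas \cite{WM,vNE}, and the corresponding Boltzmann equation is well studied \cite{GPV}. To our knowledge, the particle system itself has not been constructed. A whole cluster of spheres may undergo infinitely many collisions in a finite time. This \emph{inelastic collapse} \cite{MY} is the main obstacle to the definition of the dynamics; see \cite{DV} for the deterministic problem. The noise does not prevent it: we shall see that three completely inelastic particles on a line almost surely collapse together.

We prove that the noise nevertheless determines the law of the motion for all times. Theorem~\ref{main} gives existence and uniqueness in law for any finite family of $C^2$ constraints which do not jam, any restitution coefficients in $[0,1]$, any dissipative rule for simultaneous impacts and any initial state. The normals to the constraints may be linearly dependent, as they are in a crystalline cluster. Corollary~\ref{gas} applies this to $N$ spheres with arbitrary radii and masses, in any dimension, in the whole space or in a box.

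We first treat a polyhedral cone (Theorem~\ref{cone}). The process avoids the apex up to time $t$ with a probability of order $t^{-\kappa/2}$, where $0\le\kappa<1$, and it can leave the apex in only one way. For curved constraints we then compare the largest and the smallest resolvent of all solutions. If they differed, their difference would have a maximum at a collapsed state. At scale $r$ around that state it would drop by at least $r^{\kappa+o(1)}$, whereas a Liouville property of the tangent cone shows that it oscillates by $O(r^\beta)$ for some $\beta>\kappa$.

Several ideas come from other settings. Induction on the faces and the use of the Krein--Rutman theorem at a vertex belong to the theory of nondegenerate diffusions in cones \cite{BP,KW,TW}. Uniqueness through the comparison of extremal resolvents is the method of \cite{CK}. Regularity by blow-up and a Liouville theorem is a familiar scheme in analysis; we follow the form given in \cite{Serra}, and refer to \cite{KiW} for recent results on the boundary regularity of kinetic equations.

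\section{Preliminaries}

\subsection{The equation of motion}

Throughout, $B$ is a Brownian motion in $\R^d$, started from $0$, with an invertible covariance matrix $\Sigma$. The constraints are functions $g_1,\dots,g_m$ of class $C^2$ on $\R^d$. We put
$$K=\{x:g_j(x)\ge0\text{ for all }j\},\qquad n_j=\nabla g_j,\qquad I(x)=\{j:g_j(x)=0\},$$
and we say that the constraints in $I(x)$ are \emph{active} at $x$. We always assume:

\begin{itemize}
\item[(H)] For each $x\in K$, there is a vector $\ev$ such that $\ev\cdot n_j(x)>0$ for all $j\in I(x)$, and no two of the vectors $n_j(x)$, $j\in I(x)$, are proportional.
\end{itemize}

Let $\mathcal N(x)$ be the convex cone generated by the active $n_j(x)$. The state space and its interior are
$$E=\{(x,v)\in K\times\R^d: n_j(x)\cdot v\ge0\text{ for }j\in I(x)\},\qquad D=\{(x,v)\in E:I(x)=\emptyset\}.$$
The restitution coefficients are continuous functions $c_j:\R^{2d}\to[0,1]$. When $I(x)=\{j\}$, \emph{Newton's law} changes the incoming velocity $v$ into
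\begin{equation}\label{newton}
v+\big(1+c_j(x,v)\big)\,\frac{(n_j(x)\cdot v)^-}{|n_j(x)|^2}\,n_j(x).
\end{equation}
An \emph{impact law} is a Borel map $R:K\times\R^d\to\R^d$, given by \eqref{newton} when one constraint is active, and such that
$$(x,R(x,v))\in E,\qquad R(x,v)-v\in\mathcal N(x),\qquad |R(x,v)|\le|v|.$$
When several constraints are active, one may for instance project $v$ on the convex cone $\{v':(x,v')\in E\}$. We call this the default law. By expanding $|v'|^2$, one sees that
\begin{equation}\label{nojump}
(x,v)\in E,\quad v'-v\in\mathcal N(x),\quad |v'|\le|v|\qquad\Longrightarrow\qquad v'=v.
\end{equation}
A \emph{system} is the data of $\Sigma$, the $g_j$, the $c_j$ and $R$.

\begin{definition}
A \emph{motion} consists of a Brownian motion $B$ in some filtration and an adapted c\`adl\`ag process $Z=(X,V)$ such that, almost surely,
\begin{equation}\label{eq}
X_t=X_0+\int_0^tV_s\,ds\in K,\qquad V_t=V_0+B_t+A_t,\qquad A_t=\sum_j\int_{(0,t]}n_j(X_s)\,L^j(ds),
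\end{equation}
for some positive Radon measures $L^j$ on $\R_+$ carried by $\{s:g_j(X_s)=0\}$. It is a \emph{solution} if $V_t=R(X_t,V_{t-})$ for all $t>0$. It is a \emph{relaxed solution} if $|V_t|\le|V_{t-}|$ for all $t>0$ and Newton's law holds whenever exactly one constraint is active. The system is \emph{well posed} if from each $z\in E$ there is a solution, and the law $\Prob_z$ of $(B,Z)$ is unique.
\end{definition}

A motion always lies in $E$, and every solution is a relaxed solution. The \emph{free} process is the Kolmogorov process, which corresponds to $m=0$.

If $t>0$ is a continuity time of $V$ and $g_j(X_t)=0$, then $n_j(X_t)\cdot V_t=0$, since $g_j(X)$ has a minimum at $t$. Hence
\begin{equation}\label{work}
\int_{(s,t]}(V_u+V_{u-})\cdot dA_u=\sum_{s<u\le t}\big(|V_u|^2-|V_{u-}|^2\big).
\end{equation}

\begin{lemma}\label{basic}
1) For any motion, almost surely $Z_t\in D$ for almost all $t$. Thus $B=\int\un_D(Z)\,dV$, and the law of $Z$ determines that of $(B,Z)$.

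2) Let $\Psi(z)=1+|z|^2$ and $\lambda\ge1+\operatorname{tr}\Sigma$. For a relaxed solution started from a given point, $\ex^{-\lambda t}\Psi(Z_t)$ is a supermartingale.
\end{lemma}

\begin{proof}
The semimartingale $n_j(X)\cdot V$ vanishes at all but countably many zeros of $g_j(X)$. At these times its continuous bracket has the positive density $n_j\cdot\Sigma n_j$. The occupation times formula gives 1). It\^o's formula and \eqref{work} give 2).
\end{proof}

Solutions remain solutions under conditioning at a stopping time and under concatenation. The pairs formed by a point and the law of a solution started from it make up an analytic set, because the conditions on the path $(B,Z,L)$ are Borel. We use freely the following classical consequences \cite[Chapter 6]{SV}. If the system is well posed, then $(\Prob_z)$ is a Borel strong Markov family, and a process which solves the equations before a hitting time has, before that time, the law of the solution. If from each point there are solutions, and they all have the same one-dimensional marginals $Z_t$, then the system is well posed. The same holds for relaxed solutions.

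\subsection{Energy and smoothing lemmas}

We call a system \emph{standard} if the first and second derivatives of the $g_j$ are bounded and if, for a fixed vector $\ev$ and all $x\in\R^d$, the vectors $n_1(x),\dots,n_m(x)$ are pairwise non-proportional and satisfy $\ev\cdot n_j(x)\ge1$. We shall see that every system is locally standard. For a standard system, $\ell=\ev\cdot A$ is nondecreasing, $\sum_jL^j\le d\ell$ and $|dA|\le C\,d\ell$.

The next estimate holds path by path, for any continuous function $B$. It does not depend on the number of impacts.

\begin{lemma}\label{energy}
For a standard system, assume \eqref{eq} and, for some $\eta\ge0$,
\begin{equation}\label{eta}
|V_u|^2\le|V_{u-}|^2+\eta\,(\ell_u-\ell_{u-})\qquad\text{for all }u>0.
\end{equation}
Then for $w\in\R^d$ and $s\le t$ we have $|V_t-w|\le|V_s-w|+C\theta$, where $C$ depends only on the system and
$$\theta=\eta+\sup_{s\le u\le t}|B_u-B_s|+\max_j\sup_{s\le u\le t}|w\cdot n_j(X_u)|.$$
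\end{lemma}

\begin{proof}
Put $Y_u=V_u-w-(B_u-B_s)$, so that $dY=dA$. By \eqref{work},
$$|Y_t|^2-|Y_s|^2=\int_{(s,t]}(Y_u+Y_{u-})\cdot dA_u\le C\theta\,(\ell_t-\ell_s).$$
Since $\ell_t-\ell_s=\ev\cdot(Y_t-Y_s)\le|\ev|(|Y_t|+|Y_s|)$, we get $|Y_t|\le|Y_s|+C|\ev|\theta$.
\end{proof}

The natural dilations and the associated gauge are
$$\delta_r(x,v)=(r^3x,rv),\qquad\rho(x,v)=|x|^{1/3}+|v|.$$
Lemma~\ref{energy} with $w=0$ shows that a relaxed solution of a standard system, started from $z$, satisfies
\begin{equation}\label{moments}
\Esp\sup_{s\le t}\rho(Z_s)^p\le C_p\big(\rho(z)^p+t^{p/2}\big),\qquad p\ge1.
\end{equation}

\begin{lemma}\label{smooth}
Let $\mathcal U$ be a locally uniformly bounded family of universally measurable functions on an open set $O\subset\R\times\R^{2d}$. Suppose that for each $U\in\mathcal U$, each ball with closure in $O$, each $(t,z)$ in this ball and each $s\le1$,
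$$\big|U(t,z)-\Esp\,U(t+s\wedge\sigma,Z_{s\wedge\sigma})\big|\le Cs,$$
where $Z$ is the free process started from $z$ and $\sigma$ is the exit time of $(t+\cdot,Z)$ from the ball. Then $\mathcal U$ is equicontinuous at every point of $O$.
\end{lemma}

\begin{proof}
Fix $(t,z)$, a small ball around it, and then a small $s$. Start two free processes, one from $z$ at time $t$ and one from $z'$ at time $t'$. If $(t',z')$ is close enough to $(t,z)$, their nondegenerate Gaussian laws at time $t+s$ are close in total variation. They can therefore be coupled so that, with probability close to $1$, both stay in the ball until time $t+s$ and agree at that time. The claim follows.
\end{proof}

\subsection{Blow-up at a collapsed state}

For a standard system with $m\ge1$, we define the set of totally collapsed states and its hitting time by
$$\G=\{(x,v):g_j(x)=0\text{ and }n_j(x)\cdot v=0\text{ for all }j\},\qquad\tau=\inf\{t\ge0:Z_t\in\G\}.$$
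By \eqref{nojump}, the set of times at which a relaxed solution lies in $\G$ is closed.

A \emph{cone} is a system with linear constraints $g_j(x)=n_j\cdot x$ and constant coefficients $c_j$. It is standard, and the class of its relaxed solutions is invariant under $Z\mapsto(\delta_{1/r}Z_{r^2t})_{t\ge0}$. The \emph{tangent cone} of a standard system at $z_0=(x_0,v_0)\in\G$ is the cone with normals $n_j(x_0)$ and coefficients $c_j(z_0)$. We write $D^0$ for the interior of its state space. Put
$$\Phi_r(t,x,v)=(x_0+r^2tv_0+r^3x,\ v_0+rv).$$
If $\tilde Z$ is a motion started from $\Phi_r(t,z)$, its \emph{blow-up} with centre $z_0$, scale $r$ and initial data $(t,z)$ is the process $Z$ defined by
$$\tilde Z_{r^2s}=\Phi_r(t+s,Z_s),\qquad s\ge0.$$
Between impacts, $Z$ is a free process driven by $r^{-1}\tilde B_{r^2s}$. By Taylor's formula,
\begin{equation}\label{taylor}
r^{-3}g_j(x_0+r^2tv_0+r^3x)=n_j(x_0)\cdot x+O(r)
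\end{equation}
locally uniformly. So $\Phi_r$ maps a given compact subset of $\R\times D^0$ into $D$ when $r$ is small.

We say that $(B^k,Z^k)$ \emph{converges} to $(B,Z)$ if these processes can be realized on one probability space so that, almost surely, $(B^k,X^k)\to(B,X)$ locally uniformly and $V^k_t\to V_t$ at each continuity time $t>0$ of $V$. The following compactness lemma is proved in the Appendix.

\begin{lemma}\label{compact}
Consider a standard system.

1) Let $Z^k$ be motions which satisfy \eqref{eta} with $\eta=\eta_k\to0$, started from points $z_k\to z\in E$. Then a subsequence converges to a motion started from $z$ such that $|V_t|\le|V_{t-}|$ for all $t>0$.

2) Let $Z^k$ be blow-ups of relaxed solutions, with centres tending to $z_0$ in $\G$, scales $r_k\to0$ and bounded initial data $(t_k,z_k)$. For each $T$, all moments of $\sup_{s\le T}|Z^k_s|$ are bounded in $k$. A subsequence converges to a relaxed solution $Z$ of the tangent cone at $z_0$. Its starting point may be random, but it is $z$ if $z_k\to z\in D^0$. Moreover $\liminf\tau^k\ge\tau$, where $\tau^k$ is the rescaled hitting time of $\G$ and $\tau$ refers to $Z$ and the tangent cone.
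\end{lemma}

\section{Adding one constraint}

Both of our theorems are proved by induction on $m$, and this section contains their common step. We consider a standard system with $m\ge1$, and we assume:

\begin{itemize}
\item[(S)] Each system obtained by deleting one constraint is well posed, for every impact law.
\end{itemize}

\subsection{The process up to total collapse}

\begin{lemma}\label{stopped}
From each $z\in E$ there is a solution on the time interval $[0,\tau]\cap\R_+$, and its law is unique.
\end{lemma}

\begin{proof}
We examine the constraints in cyclic order. Put $\sigma_0=0$, and let $j$ be the constraint examined at time $\sigma_k$. If $g_j(X)=n_j(X)\cdot V=0$ at that time, put $\sigma_{k+1}=\sigma_k$. Otherwise put
$$\sigma_{k+1}=\inf\{t>\sigma_k:g_j(X_t)=0\},$$
which is larger than $\sigma_k$ because $V$ is right-continuous. On $[\sigma_k,\sigma_{k+1})$, a solution must solve the system without the constraint $j$, whose impact law we take to be $R$ on $\{g_j>0\}$ and the default law elsewhere. At time $\sigma_{k+1}$ it must obey $R$. By (S), these rules define a solution up to each $\sigma_k$ and determine its law. It does not visit $\G$ before $\sigma=\lim\sigma_k$.

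Suppose $\sigma<\infty$. If $(\sigma_k)$ is eventually constant, then $Z_\sigma\in\G$. If not, Lemma~\ref{energy} bounds $V$, hence $\ell$, on $[0,\sigma)$, so $V_{\sigma-}$ exists. The zeros of each $g_j(X)$ accumulate at $\sigma$ from the left. This function and its left derivative therefore vanish at $\sigma$. Thus $Z_{\sigma-}\in\G$, and $Z_\sigma=Z_{\sigma-}$ by \eqref{nojump}. In all cases $\sigma=\tau$.
\end{proof}

\subsection{Construction of a solution}

\begin{lemma}\label{exist}
From each $z\in E$ there is a solution defined for all times.
\end{lemma}

\begin{proof}
Let $\xi(x)$ be the point of smallest norm in the convex hull of the $n_j(x)$. Then $\ev\cdot\xi\ge1$ and $n_j\cdot\xi\ge|\xi|^2>0$. We run the process of Lemma~\ref{stopped}, and each time it is at a point $(x,v)\in\G$ we restart it from $(x,v+\xi(x)/k)\in E\setminus\G$. As $\xi(x)\cdot v=0$, the resulting process $Z^k$ satisfies \eqref{eq} and \eqref{eta} with $\eta=C/k$. Each kick adds at least $1/k$ to $\ell$, so by Lemma~\ref{energy} the kicks do not accumulate. Let $Z$ be a limit given by Lemma~\ref{compact}. We must check that it obeys $R$, which need not be continuous.

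Let $\pi_y$ be the law of $(\tau,V_\tau,X_{\cdot\wedge\tau})$ for the process of Lemma~\ref{stopped} started from $y$, with $V_\infty=0$. The coupling in the proof of Lemma~\ref{smooth} shows that $y\mapsto\pi_y$ is weakly continuous on $D$. By Lemma~\ref{basic}, there is a countable dense set $S$ of times $s>0$ such that $Z_s\in D$ almost surely.

Fix $s\in S$. Let $s+\tau^k$ be the time of the next kick of $Z^k$, and $w^k$ the velocity to which this kick is added. Since $Z^k_s\to Z_s$, the law of $(\tau^k,w^k,X^k_{s+\cdot\wedge\tau^k})$ tends to $\Esp\,\pi_{Z_s}$. Along a subsequence we may assume that $(\tau^k,w^k)$ converges to some $(\tau',w)$ jointly with $Z^k$. Then $(\tau',w,X_{s+\cdot\wedge\tau'})$ has law $\Esp\,\pi_{Z_s}$. Hence $Z$ obeys $R$ on $(s,s+\tau')$, and if $u=s+\tau'$ is finite, then
$$w=R(X_u,V_{u-}),\qquad(X_u,w)\in\G.$$
Apply Lemma~\ref{energy} to $Z^k$ and $w^k$, between $s+\tau^k$ and a continuity time $t>u$ of $V$. Letting $k\to\infty$ and then $t\downarrow u$, we get $V_u=w$. So $Z$ obeys $R$ after $s$, up to and including its next visit to $\G$.

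Every $t>0$ with $Z_{t-}\notin\G$ belongs to such an interval for some $s\in S$. If $Z_{t-}\in\G$, then $V_t=V_{t-}=R(X_t,V_{t-})$ by \eqref{nojump}.
\end{proof}

\section{Excursions from the apex of a cone}

\subsection{The Langevin process in a cone}

A cone is \emph{pointed} if its normals span $\R^d$. In that case $\G=\{0\}$.

\begin{theorem}\label{cone}
1) In a cone, there is a relaxed solution from each $z\in E$, and it is unique in law. Its velocity does not jump when several constraints are active, so it is the unique solution for every impact law. For each $t>0$, almost surely $Z_t\in D$.

2) Suppose that the cone is pointed. There are an exponent $\kappa\in[0,1)$, a continuous function $h>0$ on $D$ and a probability measure $\nu$ on $D$ such that
$$\lim_{t\to\infty}t^{\kappa/2}\,\Esp_z\big[f(\delta_{1/\sqrt t}Z_t);\,t<\tau\big]=h(z)\,\nu(f)$$
for $z\in D$ and $f$ bounded and continuous. From $z\in D$, the time $\tau$ is almost surely finite if $\kappa>0$, and almost surely infinite if $\kappa=0$.

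3) In a pointed cone, the law of $Z_t$ under $\Prob_0$ is that of $\delta_{\sqrt{t\Theta}}\,\zeta$. Here $\zeta$ has law $\nu$, and $\Theta$ is an independent beta variable with parameters $(1-\kappa/2,\kappa/2)$, with $\Theta=1$ if $\kappa=0$.
\end{theorem}

On the half-line, $\kappa=1/2$ for $c=0$, and $\kappa$ is the positive root of $c^\kappa=2\cos((\kappa+1)\pi/3)$ in $(0,1/2)$ for $0<c<\ex^{-\pi/\sqrt3}$; see \cite{J2}. Before the proof, we give an invariance principle and an example.

\begin{corollary}\label{donsker}
Let $(\xi_i)$ be i.i.d.\ centred vectors with covariance $\Sigma$, and let $B^k$ be the primitive of the force equal to $\sqrt k\,\xi_i$ on $[(i-1)/k,i/k)$. In a cone, let $Z^k$ start from $z\in E$, satisfy \eqref{eq} with $B^k$ in place of $B$, and obey some impact law. If $Z^k$ is adapted to the force, then $X^k$ converges in law to $X$ under $\Prob_z$.
\end{corollary}

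\begin{proof}
The extraction of a limit in the Appendix uses only that $B^k$ tends in law to $B$ and that its increments are independent of the past. Here the latter holds up to a delay $1/k$, which disappears in the limit. So every limit point is a relaxed solution.
\end{proof}

\noindent{\bf Example.} Three identical particles on a line with $c=0$ correspond, once the centre of mass is removed, to a planar wedge of angle $\pi/3$. Let us check that $\kappa>0$, so that they collapse together almost surely.

Suppose that $X$ is on one side of the wedge, at distance $l$ from the apex, and moves towards it with speed $s$. Put $\eta=l/s^3$ and fix a small $\gamma>0$. With probability at least $1-C\eta/\gamma^2$, we have $|B|\le\gamma s$ up to time $2l/s$. On this event, Lemma~\ref{energy} for one constraint keeps the velocity within $C\gamma s$ of its initial value until the other side is hit. This happens before time $2l/s$, at a distance $l'\le C\gamma l$ from the apex, and $l'>0$ by 1). After the impact, $X$ moves towards the apex with a speed $s'\in[s/4,3s/4]$. If $\gamma$ is small, both $\eta$ and $l/s$ have been at least halved. When $\eta$ is small, this pattern therefore repeats forever with positive probability, and then $\tau<\infty$. As such initial states can be reached from $D$, we have $\kappa>0$.

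\subsection{Simultaneous impacts and fixed times}

We now prove Theorem~\ref{cone}. Part 1) is obvious for $m=0$. We take $m\ge1$ and assume it for all cones with fewer constraints, in every dimension and for every covariance. In particular (S) holds.

Let $H$ be a subspace which contains all the normals of a cone. We mark the components in $H$ and $H^\perp$ by the superscripts $\nor$ and $\tg$. Write $B^\tg=MB^\nor+B'$, where $M$ is a matrix and $B'$ is a nondegenerate Brownian motion in $H^\perp$, independent of $B^\nor$. For a relaxed solution started from a given point, $Z^\tg$ is the free process driven by $B^\tg$. The pair $(B^\nor,Z^\nor)$ is a relaxed solution in $H$, and remains one conditionally on $B'$. Hence:
\begin{equation}\label{split}
\text{if relaxed solutions in $H$ are unique in law, $(B^\nor,Z^\nor)$ is independent of $B'$.}
\end{equation}
The law of $Z$ is then determined. Taking for $H$ the span of the normals, we see that it suffices to prove the theorem for pointed cones.

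\begin{lemma}\label{multiple}
Almost surely, the velocity of a relaxed solution has no jump at a time when several constraints are active.
\end{lemma}

\begin{proof}
Let $t>0$ be such a jump time. We have $n_i\cdot V_{t-}\le0$ for all active $i$, and by \eqref{nojump} the inequality is strict for some $j$. Let $J$ be the set of active $i$ with $n_i\cdot V_{t-}=0$. Choose $i\in J$ if $J\ne\emptyset$, and any active $i\ne j$ otherwise. Let $H$ be spanned by the $n_l$, $l\in J\cup\{i\}$. Then $n_j\notin H$: in the first case because $V_{t-}$ is orthogonal to $H$, and in the second case by (H).

For some rational $q<t$, only constraints in $J$ are active during $[q,t)$. So it suffices to fix such $J,i,j$ and to show that the solution in the cone with constraints $J$, from any starting point, almost surely has no time $t>0$ with $n_i\cdot X_t=n_j\cdot X_t=0$.

The set $F=\{t>0:n_i\cdot X_t=0\}$ is Lebesgue-null, by Lemma~\ref{basic} if $i\in J$ and because $Z$ is free otherwise. By the induction hypothesis and \eqref{split},
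$$n_j\cdot X_t=\varphi(t)+\int_0^tn_j\cdot B'_s\,ds,$$
where $\varphi$ is locally Lipschitz and $(\varphi,F)$ is independent of the nondegenerate Brownian motion $n_j\cdot B'$. On $[0,T]$, decompose the latter into a linear function and an independent bridge. We get $n_j\cdot X_t=\tilde\varphi(t)+t^2Y$, where $Y$ is a nondegenerate Gaussian variable independent of $(\tilde\varphi,F)$. A zero in $F\cap(0,T]$ forces $Y$ to lie in the image of this set under the locally Lipschitz function $-\tilde\varphi(t)/t^2$. That image is a null set.
\end{proof}

Thus relaxed solutions and solutions are the same, whatever the impact law. They exist by Lemma~\ref{exist} and are unique up to time $\tau$ by Lemma~\ref{stopped}. We already write $\Prob_z$ for events which depend only on the process stopped at $\tau$. Until the end of the proof of Theorem~\ref{cone}, the cone is pointed.

\begin{lemma}\label{fixed}
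Fix $t>0$. Every solution satisfies $Z_t\in D$ almost surely. The laws of $Z_t$, for all solutions started in a given bounded set, form a tight family on $D$.
\end{lemma}

\begin{proof}
For $z\in D$, the probability $\Prob_z(Z_t\notin D,\ \tau\ge t)$ vanishes for almost all $t$ by Lemma~\ref{basic}. It is continuous in $t>0$ by Lemma~\ref{smooth}, applied in the variables $(-t,z)$. So it vanishes for all $t>0$.

Take any solution, and let $\mathcal A$ be the event that its visits to $0$ accumulate at $t$ from the left. Outside $\mathcal A$, there is a rational $s<t$ such that $Z_s\in D$ and $Z$ avoids $0$ on $[s,t)$. Hence $Z_t\in D$ almost surely outside $\mathcal A$. On $\mathcal A$ we have $Z_t=0$. Let $\sigma_k$ be the first visit to $0$ after $t-1/k$. On $\{\sigma_k<t\}$ we have $\ev\cdot V_t\ge\ev\cdot(B_t-B_{\sigma_k})$, and the right side is positive with conditional probability $1/2$. Therefore $\Prob(\mathcal A)\le\frac12\Prob(\sigma_k<t)\to\frac12\Prob(\mathcal A)$, and $\Prob(\mathcal A)=0$.

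By scaling, any solution is a blow-up with centre $0$ and arbitrarily small scale. By Lemma~\ref{compact}, any sequence of solutions with bounded starting points thus has a subsequence along which $Z^k_t\to Z_t\in D$. This gives the tightness.
\end{proof}

\subsection{The process killed at the apex}

Put $W=1+\rho^2$, and let $\mathcal C$ be the Banach space of continuous functions on $D$ such that $\|f\|=\sup|f|/W$ is finite. For $z\in D$ and $r\ge1$, define
$$P^\partial_tf(z)=\Esp_z[f(Z_t);\,t<\tau],\qquad Q_rf=P^\partial_{r^2-1}(f\circ\delta_{1/r}).$$
The Markov and scaling properties give $Q_rQ_s=Q_{rs}$.

\begin{proposition}\label{spectral}
There are $\kappa\in[0,1)$, $\gamma>0$, a positive function $h\in\mathcal C$ and a probability measure $\nu$ with full support in $D$, with $\nu(W)<\infty$ and $\nu(h)=1$, such that
\begin{equation}\label{gap}
\|r^\kappa Q_rf-\nu(f)h\|\le Cr^{-\gamma}\|f\|,\qquad f\in\mathcal C,\ r\ge1.
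\end{equation}
Moreover $P^\partial_th=h$ for all $t$.
\end{proposition}

\begin{proof}
We begin with three properties of $Q_r$ for $r>1$.

$\bullet$ By \eqref{moments}, $Q_rW\le C_0(1+r^{-2}W)$, with $C_0$ independent of $r$. By Lemma~\ref{smooth}, $Q_r$ maps the unit ball of $\mathcal C$ to an equicontinuous family. So $Q_r$ acts on $\mathcal C$, and $\chi Q_r$ is compact for every \emph{cutoff} $\chi$, that is, every continuous $\chi:D\to[0,1]$ with compact support.

$\bullet$ Each measure $Q_r(z,\cdot)$ has full support in $D$. Indeed, two points of the interior of $K$ can be joined inside it, in any given time, by a smooth path with prescribed initial and final velocities. The free process follows such a path closely with positive probability.

$\bullet$ Let $\psi(x,v)=(\ev\cdot v)^+$. Since $\ev\cdot V$ is a submartingale and $\psi(0)=0$, we have $P^\partial_t\psi\ge\psi$. Hence $Q_r\psi\ge r^{-1}\psi$, and the inequality is strict where $\psi=0$.

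Fix $r>1$ such that $\theta_0:=2C_0r^{-2}<r^{-1}$, and write $Q=Q_r$. The spectral radius $\theta$ of $Q$ is at least $r^{-1}$. Where $W\ge r^2$ we have $QW\le\theta_0W$. Where $W<r^2$, Lemma~\ref{fixed} and \eqref{moments} give $Q((1-\chi)W)\le\theta_0$ for a large enough cutoff $\chi$. Thus
\begin{equation}\label{ess}
\|Q(1-\chi)\|\le\theta_0<\theta.
\end{equation}
The operator $(1-\chi)Q$ has the same spectral radius as $Q(1-\chi)$, and it differs from $Q$ by a compact operator. So outside the closed disc of radius $\theta_0$, the spectrum of $Q$ consists of isolated eigenvalues of finite multiplicity, which are poles of the resolvent.

We now follow the Krein--Rutman argument. As $Q$ is positive, $\theta$ belongs to its spectrum \cite[Chapter V]{Schaefer}. The leading coefficient of the resolvent at this pole is a nonzero positive operator $\Pi$ with $Q\Pi=\Pi Q=\theta\Pi$. Then $h=\Pi W$ is nonnegative and nonzero, and $Qh=\theta h$ gives $h>0$. For a fixed $z\in D$, the formula $\nu(f)=\Pi f(z)$ defines a nonzero positive functional with $\nu Q=\theta\nu$.

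Write $\nu=\nu_1+\nu_2$, where $\nu_1$ is the measure which represents $\nu$ on compactly supported functions. The functional $\nu_2$ is positive. By \eqref{ess}, for large cutoffs,
$$\theta\,\nu\big((1-\chi)W\big)\le\nu_1\big(Q((1-\chi)W)\big)+\theta_0\,\nu_2(W).$$
As $\chi\uparrow1$ this becomes $\theta\nu_2(W)\le\theta_0\nu_2(W)$. So $\nu_2=0$ and $\nu$ is a measure. It has full support, and we normalize so that $\nu(1)=\nu(h)=1$. Integrating $Q1\le1$ and $Q\psi\ge r^{-1}\psi$, we find $r^{-1}<\theta\le1$. Thus $\theta=r^{-\kappa}$ with $0\le\kappa<1$.

Let $Qf=\mu f$ with $|\mu|=\theta$ and $f\neq0$. Then $Q|f|\ge|Qf|=\theta|f|$, and integration against $\nu$ shows that equality holds. As the kernel has full support, $f$ has a constant argument, and $\mu=\theta$. Applying this to $f-\nu(f)h$, whose integral is zero, we get $f=\nu(f)h$. The equation $(Q-\theta)f=h$ has no solution, because $\nu(h)\ne0$. So $\theta$ is algebraically simple and is the only spectral value of its modulus. It follows that $\theta^{-k}Q^k$ tends to $f\mapsto\nu(f)h$ in norm, at a geometric rate.

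Each $Q_s$ commutes with $Q$, so $Q_sh=\theta(s)h$. The function $\theta(s)$ is positive, multiplicative and bounded, hence equal to $s^{-\kappa}$. Writing $s=s'r^k$ with $1\le s'<r$, we obtain \eqref{gap}. In particular $t^{\kappa/2}P^\partial_t1\to h$ in $\mathcal C$, which implies $P^\partial_th=h$.
\end{proof}

\subsection{Leaving the apex}

\begin{proof}[Proof of Theorem \ref{cone}]
The limit in 2) follows from \eqref{gap}, and it shows that $\tau<\infty$ if $\kappa>0$. If $\kappa=0$, then $h(z)=\Prob_z(\tau=\infty)\le1$, and $\nu(h)=1$ forces $h=1$.

Fix $\lambda>0$. For $f$ bounded and continuous, put
$$Gf=\int_0^\infty\ex^{-\lambda s}P^\partial_sf\,ds,\qquad\n_\lambda(f)=\int_0^\infty\ex^{-\lambda s}s^{-\kappa/2}\,\nu(f\circ\delta_{\sqrt s})\,ds.$$
For $s\ge\eps^2$, scaling gives $P^\partial_{s-\eps^2}f(\delta_\eps z)=Q_{\sqrt s/\eps}(f\circ\delta_{\sqrt s})(z)$. By \eqref{gap} and dominated convergence,
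\begin{equation}\label{entrance}
\eps^{-\kappa}\ex^{-\lambda\eps^2}(Gf)\circ\delta_\eps\longrightarrow\n_\lambda(f)\,h\qquad\text{in $\mathcal C$, as }\eps\to0.
\end{equation}

Let $a$ be the supremum of $\Esp\int_0^\infty\lambda\ex^{-\lambda t}f(Z_t)\,dt$ over all solutions started from $0$. Then the supremum of $J=\Esp\int_0^\infty\ex^{-\lambda t}(f-a)(Z_t)\,dt$ is zero. Cut this integral at time $\eps^2$ and at the next visit to $0$. The last part has a nonpositive expectation. Hence, by \eqref{entrance} and \eqref{moments},
$$J\le C\eps^2+\ex^{-\lambda\eps^2}\,\Esp\,G(f-a)(Z_{\eps^2})=\eps^\kappa\Big(\n_\lambda(f-a)\,\Esp\,h(\delta_{1/\eps}Z_{\eps^2})+o(1)\Big),$$
uniformly over the solutions. The variable $\delta_{1/\eps}Z_{\eps^2}$ is the value at time $1$ of a solution started from $0$. By Lemma~\ref{fixed}, the last expectation is bounded below by a positive constant. Since $\sup J=0$, we must have $\n_\lambda(f-a)\ge0$, that is, $a\le\n_\lambda(f)/\n_\lambda(1)$. The same applies to $-f$. So every solution started from $0$ satisfies
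\begin{equation}\label{resolvent}
\Esp\int_0^\infty\lambda\ex^{-\lambda t}f(Z_t)\,dt=\frac{\n_\lambda(f)}{\n_\lambda(1)}.
\end{equation}
Together with Lemma~\ref{stopped}, this determines the one-dimensional marginals from every starting point, and 1) is proved.

Put $\alpha=\kappa/2$, so that $\lambda\n_\lambda(1)=\Gamma(1-\alpha)\lambda^\alpha$. Inverting the Laplace transform in \eqref{resolvent} gives $\Esp_0f(Z_t)=\nu(f\circ\delta_{\sqrt t})$ if $\alpha=0$, and otherwise
$$\Esp_0f(Z_t)=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^t(t-s)^{\alpha-1}s^{-\alpha}\,\nu(f\circ\delta_{\sqrt s})\,ds.$$
This is 3).
\end{proof}

\noindent{\bf Remark.} For $\kappa>0$, \eqref{resolvent} is the resolvent formula of excursion theory, with the entrance law $f\mapsto s^{-\kappa/2}\nu(f\circ\delta_{\sqrt s})$. The limit \eqref{entrance} is the counterpart of \cite[Theorem 2]{J0}, where the It\^o measure on the half-line is obtained by starting with a small speed $\eps$ and dividing by $\eps^{1/2}$.

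\subsection{A Liouville property}

Consider any cone with $m\ge1$. From now on $H$ is the span of its normals, and $\kappa$ is the exponent of the pointed cone which it induces in $H$.

\begin{proposition}\label{liouville}
Let $U$ be continuous on $\R\times D$, with $|U(t,z)|\le C(1+|t|^{1/2}+\rho(z))^\kappa$. If $U(t,z)=\Esp_zU(t+s,Z_s)$ for all $(t,z)\in\R\times D$ and $s>0$, then $U$ is constant.
\end{proposition}

\begin{proof}
$\bullet$ Let $z,z'\in D$ have the same component in $H$, and write $z'-z=(y,w)$. By \eqref{split}, conditionally on $(B^\nor,Z^\nor)$, the vector $\delta_{1/\sqrt s}Z^\tg_s$ is Gaussian with a fixed nondegenerate covariance. Replacing $z$ by $z'$ shifts its mean by $\delta_{1/\sqrt s}(y+sw,w)=O(s^{-1/2})$. The likelihood ratio is thus $1+O(s^{-1/2})$ in $L^2$. By the Cauchy--Schwarz inequality and \eqref{moments},
$$|U(t,z)-U(t,z')|=O(s^{(\kappa-1)/2})\qquad\text{as }s\to\infty.$$
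Since $\kappa<1$, the function $U$ does not depend on $z^\tg$. We may therefore assume that the cone is pointed.

$\bullet$ By the Markov property, $\phi(t)=\Esp_0U(t+s,Z_s)$ does not depend on $s>0$. We claim that $\phi$ is constant. By translation it suffices to compare $\phi(t)$ and $\phi(0)$ for $t>0$. With $\alpha=\kappa/2$, put for $T\ge1$ and $0<s\le1$
$$U_T(u,z)=T^{-\alpha}U(Tu,\delta_{\sqrt T}z),\qquad F_T(s)=\int U_T(1,\delta_{\sqrt s}z)\,\nu(dz).$$
The $U_T$ satisfy the hypotheses on $U$ with the same constant. By the strong Markov property and Lemma~\ref{smooth}, they are equicontinuous. So the $F_T$ are uniformly bounded, and equicontinuous at $s=1$. With $b=1-t/T$, part 3) of Theorem~\ref{cone} gives
$$\phi(t)-\phi(0)=T^\alpha\,\Esp\big[F_T(b\Theta)-F_T(\Theta)\big].$$
If $\alpha=0$, this tends to $0$ as $T\to\infty$. If $\alpha>0$, the density of $b\Theta$ is $p_b(s)=C_\alpha s^{-\alpha}(b-s)^{\alpha-1}$ on $(0,b)$, where it exceeds $p_1$. Hence, for fixed $\eps>0$,
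$$\int_0^1|p_b-p_1|=2\int_b^1p_1=O(T^{-\alpha}),\qquad\int_0^{1-\eps}|p_b-p_1|=O(T^{-1}).$$
Subtracting the constant $F_T(1)$ from $F_T$, we obtain
$$|\phi(t)-\phi(0)|\le C\sup_{1-\eps\le s\le1}|F_T(s)-F_T(1)|+C_\eps T^{\alpha-1}.$$
We let $T\to\infty$ and then $\eps\to0$, and the claim follows.

$\bullet$ Subtracting a constant from $U$, we assume $\phi=0$. The strong Markov property at $\tau$ gives, for $T>t$ and $r^2=T-t+1$,
$$U(t,\cdot)=P^\partial_{T-t}U(T,\cdot)=r^\kappa Q_r\big(r^{-\kappa}U(T,\delta_r\,\cdot)\big).$$
The argument of $Q_r$ stays bounded in $\mathcal C$ as $T\to\infty$. By \eqref{gap}, $U(t,\cdot)=a(t)h$ for some real number $a(t)$. As $P^\partial_{T-t}h=h$, this number does not depend on $t$. Finally $0=\phi(0)=a\,\Esp_0h(Z_1)$, so $a=0$.
\end{proof}

\section{Reflected Kolmogorov process with curved constraints}

\subsection{The main theorem and the granular gas}

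\begin{theorem}\label{main}
Every system which satisfies {\rm(H)} is well posed. Its solutions form a strong Markov family, and the reaction of the constraints is the sum of the impacts:
\begin{equation}\label{sor}
V_t=V_0+B_t+\sum_{0<s\le t}\big(R(X_s,V_{s-})-V_{s-}\big),
\end{equation}
where the series converges absolutely. All this remains true if a term $\int_0^tF(Z_s)\,ds$ is added to the velocity in \eqref{eq} and \eqref{sor}, for a Borel force $F$ with $|F(z)|\le C(1+|z|)$.
\end{theorem}

For $d=m=1$, \eqref{sor} is the equation studied in \cite{Be2,J1,J2}.

Now consider $N$ hard spheres in $\R^n$, $n\ge1$, with centres $q_i$, radii $\varrho_i>0$ and masses $\mu_i>0$. They are driven by independent white noises of positive intensities. They may also feel a force as in the theorem, such as friction or gravity. A binary collision conserves momentum, acts along the line of centres, and multiplies the normal relative velocity by $-c$, with $c\in[0,1]$. The coefficient may depend on the pair and, continuously, on the state. Walls reflect in the same way. In the variables $x_i=\sqrt{\mu_i}\,q_i$ these rules are \eqref{newton}. We complete them by any impact law for simultaneous collisions.

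\begin{corollary}\label{gas}
In $\R^n$, the motion of the $N$ spheres exists for all times and is unique in law, from every state in $E$. It is a strong Markov process. The same holds in the box $[0,\Lambda]^n$, for all but finitely many values of $\Lambda$.
\end{corollary}

\begin{proof}
We check (H), which is invariant under linear changes of variables. The constraints are $|q_i-q_{i'}|^2-(\varrho_i+\varrho_{i'})^2$ and, in the box, $q_{i,l}-\varrho_i$ and $\Lambda-q_{i,l}-\varrho_i$ for $l\le n$. Each of them satisfies
\begin{equation}\label{euler}
q\cdot\nabla_qg+\Lambda\,\partial_\Lambda g>0\qquad\text{where }g=0.
\end{equation}
In $\R^n$ the second term is absent, and we take $\ev=q$.

Suppose that the first condition in (H) fails in the box. Then $\sum_{j\in J}a_j\nabla_qg_j=0$ for a set $J$ of active constraints and a probability vector $(a_j)$. For given $J$, the triples $(q,\Lambda,a)$ with this property form a semi-algebraic set, hence a finite union of connected smooth manifolds. On each of these,
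$$0=\sum_{j\in J}a_j\,dg_j=\Big(\sum_{j\in J}a_j\,\partial_\Lambda g_j\Big)d\Lambda,$$
and the bracket is positive by \eqref{euler}. So $\Lambda$ takes finitely many values.

Finally, two active gradients can be proportional only if a sphere touches two opposite walls. The first condition excludes this.
\end{proof}

\noindent{\bf Remark.} If the constraints are affine and the coefficients constant, as for rods on a line or in an interval, the system is locally a cone. By Theorem~\ref{cone}, the law then does not depend on the rule for simultaneous impacts. For curved constraints we do not know whether such impacts have probability zero, which is why $R$ is part of the data.

\subsection{Two estimates at a collapsed state}

In this subsection the system is standard, $m\ge1$ and (S) holds. Fix $\lambda\ge1+\operatorname{tr}\Sigma$ and a bounded continuous function $f$. Let $\overline u(z)$ and $\underline u(z)$ be the supremum and the infimum of $\Esp\int_0^\infty\ex^{-\lambda t}f(Z_t)\,dt$ over the solutions started from $z\in E$. Such solutions exist by Lemma~\ref{exist}.

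The supremum of a bounded Borel function over the sections of an analytic set is universally measurable, and it admits universally measurable $\eps$-optimal selections \cite[Propositions 7.47 and 7.50]{BS}. Conditioning and concatenation therefore give the dynamic programming identity
\begin{equation}\label{dpp}
\overline u(z)=\sup\ \Esp\Big[\int_0^\sigma\ex^{-\lambda t}f(Z_t)\,dt+\ex^{-\lambda\sigma}\,\overline u(Z_\sigma)\Big]
\end{equation}
for each bounded stopping time $\sigma$ of $Z$. The same holds for $\underline u$ with an infimum.

Fix $z_0\in\G$, and let $\kappa$ be the exponent of the tangent cone at $z_0$. The sets
$$\mathcal V_r=E\cap\Phi_r\big(\{|t|\le1,\ \rho(z)\le1\}\big)$$
are neighbourhoods of $z_0$ in $E$, and their diameter is $O(r)$ as $r\to0$. They increase with $r$, since $\Phi_r(t,z)=\Phi_1(r^2t,\delta_rz)$.

\begin{lemma}\label{regular}
Let $\omega(r)$ be the oscillation on $\mathcal V_r$ of $u=\overline u$ or $u=\underline u$. There is $\beta\in(\kappa,1]$ such that $\omega(r)=O(r^\beta)$.
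\end{lemma}

\begin{proof}
Suppose not, and take $\beta_k\le1$ decreasing to $\kappa$. As $\omega$ is bounded, $S_k(r)=\sup_{r'\ge r}\omega(r')/r'^{\beta_k}$ is finite, and it tends to infinity as $r\to0$. Choose $r$ with $S_k(r)\ge2k$, and then $r_k\ge r$ with $\omega(r_k)/r_k^{\beta_k}\ge S_k(r)/2$. Then $r_k\to0$ and, for large $k$,
$$\omega(r_k)\ge r_k,\qquad\omega(Mr_k)\le2M^{\beta_k}\omega(r_k)\quad\text{for all }M\ge1.$$
On $\Phi_{r_k}^{-1}(E)$, define $U_k=(u\circ\Phi_{r_k}-u(z_0))/\omega(r_k)$. Its oscillation on $\{|t|\le1,\ \rho\le1\}$ is $1$, and
\begin{equation}\label{growth}
|U_k(t,z)|\le2\big(1+|t|^{1/2}+\rho(z)\big)^{\beta_k}.
\end{equation}
Let $\sigma\le s$ be a stopping time in the rescaled time. A nearly optimal solution in \eqref{dpp}, started from $\Phi_{r_k}(t,z)$, has a blow-up $Z^k$ such that
\begin{equation}\label{almost}
\big|U_k(t,z)-\Esp\,U_k(t+\sigma,Z^k_\sigma)\big|\le Cs\,r_k^2/\omega(r_k)\le Cs\,r_k.
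\end{equation}
For large $k$, the blow-up is free until it leaves a given compact subset of $\R\times D^0$. By Lemma~\ref{smooth}, we may assume that $U_k$ converges locally uniformly on $\R\times D^0$ to a function $U$. It satisfies \eqref{growth} with the exponent $\kappa$.

Let $(t_k,z_k)$ be a bounded sequence in the domains of the $U_k$, and apply \eqref{almost} with $\sigma=s>0$. By Lemma~\ref{compact}, along a subsequence $t_k\to t$ and $Z^k$ converges to a solution $Z$ in the tangent cone. By Theorem~\ref{cone}, $Z_s\in D^0$ almost surely. The moment bounds and \eqref{growth} give uniform integrability, so that
\begin{equation}\label{limit}
U_k(t_k,z_k)\longrightarrow\Esp\,U(t+s,Z_s)
\end{equation}
along this subsequence. For a constant sequence in $\R\times D^0$, this is the mean value property of Proposition~\ref{liouville}. Hence $U$ is constant. For arbitrary sequences, \eqref{limit} now shows that $U_k$ tends to this constant uniformly on bounded parts of its domain. This contradicts the value $1$ of the oscillation.
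\end{proof}

\begin{lemma}\label{escape}
For each $\beta>\kappa$, there are $t_0>0$, $p>0$, a sequence $r_k\to0$ and points $z_k\in\mathcal V_{r_k}$ such that $\Prob_{z_k}(\tau>t_0)\ge p\,r_k^\beta$.
\end{lemma}

\begin{proof}
We first work in the tangent cone. Let $O^\nor$ be an open ball whose closure lies in the interior of the state space of the pointed cone in $H$. By Proposition~\ref{spectral}, there is $q\ge3$ such that $Q_q\un_{O^\nor}\ge3q^{-\beta}$ on this closure. Choose $M$ such that $\Prob(\sup_{s\le q^2}|B_s|>M)\le q^{-\beta}$, and put
$$O=\{z:\ z^\nor\in O^\nor,\ |x^\tg|<M,\ |v^\tg|<M\}.$$
Suppose that $Z_0\in\overline O$ and $|B|\le M$ up to time $q^2$. At time $q^2-1$ we then have $|V^\tg|\le2M<qM$ and $|X^\tg|\le2q^2M<q^3M$. So from every point of $\overline O$, the event
$$\{\tau>q^2-1,\ Z_{q^2-1}\in\delta_qO\}$$
has probability at least $2q^{-\beta}$.

By Lemma~\ref{compact} and Fatou's lemma, there is $r_0>0$ such that this event has probability at least $q^{-\beta}$ for all blow-ups with scale $r\le r_0$ and initial data in $\{1\}\times O$. Put $O_r=\Phi_r(\{1\}\times O)$. Then $O_r\subset D$ if $r_0$ is small, and $\Phi_r(\{q^2\}\times\delta_qO)=O_{qr}$. Thus, from any point of $O_r$ and with probability at least $q^{-\beta}$, the original process avoids $\G$ for a time $(qr)^2-r^2$ and then lies in $O_{qr}$.

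Iterating from $r=q^{-k}r_0$, we get $\Prob_z(\tau>r_0^2/2)\ge q^{-k\beta}$ for $z\in O_r$ and $k\ge1$. Since $O_r\subset\mathcal V_{M'r}$ for a fixed $M'$, the lemma follows.
\end{proof}

\subsection{Uniqueness and the form of the reaction}

\begin{proof}[Proof of Theorem \ref{main}]
We first treat standard systems without force, by induction on $m$. The case $m=0$ is trivial, so we may assume (S). Existence is Lemma~\ref{exist}.

$\bullet$ \emph{Uniqueness.} It suffices to prove $\overline u=\underline u$ for all $f$ and all large $\lambda$, since the one-dimensional marginals are then determined. Suppose that this fails. For a small $\eps>0$, the function $w=\overline u-\underline u-\eps\Psi$ has a supremum $S>0$. All solutions from $z$ have the same law up to time $\tau$. So \eqref{dpp} and Lemma~\ref{basic} give
\begin{equation}\label{sub}
w(z)\le\Esp_z\big[\ex^{-\lambda(\tau\wedge t)}\,w(Z_{\tau\wedge t})\big],\qquad z\in E,\ t\ge0.
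\end{equation}
Letting $t\to\infty$, we see that $\G$ is not empty and that $S=\sup_\G w$. By Lemma~\ref{regular}, $w$ is continuous at each point of the closed set $\G$. It tends to $-\infty$ at infinity. Hence $w(z_0)=S$ for some $z_0\in\G$.

Let $\kappa$ be the exponent at $z_0$. By Lemma~\ref{regular} and the smoothness of $\Psi$, there is $\beta\in(\kappa,1]$ such that $S-w\le Cr^\beta$ on $\mathcal V_r$ for small $r$. Take $\beta'\in(\kappa,\beta)$, and the points $z_k$ given by Lemma~\ref{escape} for $\beta'$. By \eqref{sub},
$$Cr_k^\beta\ \ge\ S-w(z_k)\ \ge\ S(1-\ex^{-\lambda t_0})\,\Prob_{z_k}(\tau>t_0)\ \ge\ S(1-\ex^{-\lambda t_0})\,p\,r_k^{\beta'}.$$
This is impossible as $r_k\to0$. The system is therefore well posed.

$\bullet$ \emph{The reaction is a sum of jumps.} As $|dA|\le C\,d\ell$, it suffices to show that the continuous part $\ell^c$ of $\ell$ vanishes. By the induction hypothesis and the construction in Lemma~\ref{stopped}, started at rational times, $d\ell^c$ is carried by $\{t:Z_t\in\G\}$.

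Fix $T$ and a compact set $\G'\subset\G$. Cover $[0,T]$ by consecutive intervals of length $r^2$. Let $N_r$ be the number of those in which $Z$ visits $\G'$, and let $\sigma$ be the first visit in one of them. Consider the blow-up with centre $Z_\sigma$ and scale $r$. For small $r$, the moment bound of Lemma~\ref{compact} shows that the conditional expectation of $\ell_{\sigma+r^2}-\ell_\sigma$ is at most $Cr$. Hence
\begin{equation}\label{cont}
\Esp\int_0^T\un_{\G'}(Z_t)\,d\ell^c_t\le Cr\,\Esp N_r.
\end{equation}

We claim that there are $p>0$ and $M$ such that, for small $r$ and with conditional probability at least $p$, $\ell$ has a jump of size in $[r/M,Mr]$ during $(\sigma,\sigma+r^2]$. Otherwise Lemma~\ref{compact} provides blow-ups $Z^k\to Z$ for which the probability of a rescaled jump of size in $[1/k,k]$ before time $1$ tends to zero. But $Z_{1/2}\in D^0$, and from there, with positive probability, the free process first reaches the boundary before time $1$ and does so transversally. On this event the same is true of $Z^k$ for large $k$, with a normal speed bounded below. The resulting jump has a size bounded away from $0$ and $\infty$, which is a contradiction.

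Each time belongs to at most two of the intervals $(\sigma,\sigma+r^2]$. Therefore
$$\frac pM\,r\,\Esp N_r\le2\,\Esp\sum_{t\le T+1}\Delta\ell_t\,\un_{\{\Delta\ell_t\le Mr\}}.$$
The right side tends to $0$ with $r$, because $\ell_{T+1}$ is integrable. By \eqref{cont}, $\ell^c=0$. This completes the induction.

$\bullet$ \emph{General systems.} Fix $x_0\in K$ and keep only the constraints active at $x_0$. Let $g^0_j$ be the affine approximation of $g_j$ at $x_0$, and replace $g_j$ by
$$g^0_j+\chi\big((\cdot-x_0)/\eps\big)(g_j-g^0_j),$$
where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. The new gradient is everywhere within $O(\eps)$ of $n_j(x_0)$. Use the impact law $R$ near $x_0$ and the default law elsewhere. By (H), for small $\eps$ this is a standard system, and it coincides with the given one in a neighbourhood of a closed ball centred at $x_0$.

Choose a locally finite family of such balls whose concentric balls of half radius cover $K$. From a point of one of the smaller balls, run the corresponding standard system until $X$ leaves the larger ball, and repeat. This defines a solution, and determines its law, up to the limit of the exit times. By Lemma~\ref{basic} and the maximal inequality, $Z$ stays bounded on bounded time intervals. The exit times therefore tend to infinity.

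$\bullet$ \emph{Forces.} Until $Z$ leaves a bounded set, the force $F$ can be added or removed by Girsanov's theorem. In the presence of $F$, part 2) of Lemma~\ref{basic} holds with a larger $\lambda$, which excludes explosion. All the assertions thus carry over.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{compact}]
We treat the two cases together as far as possible. We may assume $z_k\to z=(x,v)$. Fix $T$ and put $M_k=1+\sup_{s\le T}|B^k_s|$.

$\bullet$ \emph{Estimates.} There are deterministic $\eps_k\to0$ such that
\begin{equation}\label{app}
|V^k_t|\le|V^k_s|+C\sup_{s\le u\le t}|B^k_u-B^k_s|+\eps_kM_k,\qquad s\le t\le T.
\end{equation}
In case 1), this is Lemma~\ref{energy} with $w=0$. In case 2), let $\tilde Z$ be the original process and $(x_0^k,v_0^k)$ the centre. Up to time $r_k^2T$, Lemma~\ref{energy} with $w=0$ gives $|\tilde V|\le CM_k$, hence $|\tilde X-x_0^k|\le Cr_k^2M_k$. It follows that $|v_0^k\cdot n_j(\tilde X)|\le Cr_k^2M_k$. Lemma~\ref{energy} with $w=v^k_0$ then gives \eqref{app} with $\eps_k=Cr_k$.

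The moment bounds follow, and so does the tightness of $(B^k,X^k)$. By Skorokhod's theorem we may assume that, along a subsequence, $(B^k,X^k)\to(B,X)$ locally uniformly, almost surely. The independence of increments from the past is preserved in the limit. So $B$ is a Brownian motion in the right-continuous filtration of $(B,X)$. From now on we argue path by path.

$\bullet$ \emph{The limit equation.} Let $y^k_j(s)$ be $g_j(X^k_s)$ in case 1), and $r_k^{-3}g_j(\tilde X_{r_k^2s})$ in case 2). It converges locally uniformly to the value at $X_s$ of the $j$-th constraint of the limit system, by \eqref{taylor} in case 2). The normals along the path also converge locally uniformly.

By \eqref{app}, $\ev\cdot A^k$ is locally bounded uniformly in $k$, and so are the measures $L^{j,k}$, rescaled in case 2). Take vague limits $L^j$ on $[0,\infty)$ along a further subsequence. They are carried by the contact sets of $X$. Outside their atoms,
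$$V^k_t\longrightarrow V_t:=v+B_t+\sum_j\int_{[0,t]}n_j(X_s)\,L^j(ds),$$
where the $n_j$ now denote the normals of the limit system. As $\ev\cdot n_j\ge1$, the positive atoms are exactly the jump times of $V$. The function $V$ is the right derivative of $X$. It is therefore adapted and does not depend on the last extraction.

Pass to the limit in \eqref{app} and let $s\uparrow u$ and $t\downarrow u$. We get $|V_u|\le|V_{u-}|$ for $u>0$, and likewise $|V_0|\le|v|$. If $z$ is in the state space of the limit system, \eqref{nojump} gives $Z_0=z$. This proves 1).

In the rest of the proof we are in case 2). The right derivative $w^k_j$ of $y^k_j$ satisfies $w^k_j=n_j\cdot V^k+o(1)$ locally uniformly. The restitution coefficients along the path tend locally uniformly to $c_j=c_j(z_0)$.

$\bullet$ \emph{Newton's law.} Let $u>0$ and $I(X_u)=\{j\}$. Put $a=-n_j\cdot V_{u-}\ge0$. If $a=0$, there is no jump, by \eqref{nojump}. Suppose $a>0$. Then $L^j$ has an atom at $u$ and the jump is parallel to $n_j$. We must show $n_j\cdot V_u=c_ja$.

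Fix a small $\eps>0$, and take continuity times $s<u<t$ close to $u$. For large $k$, no other constraint is active during $[s,t]$, we have $y^k_j(s)>0$ and $|w^k_j(s)+a|\le\eps$, and $w^k_j$ oscillates by at most $\eps$ on each subinterval where $y^k_j>0$. Moreover $y^k_j$ vanishes somewhere in $(s,t)$, because of the atom. At its first zero, the outgoing value of $w^k_j$ is within $3\eps$ of $c_ja$.

If $c_j>0$ and $4\eps<c_ja$, there is no further zero before $t$, and $|w^k_j(t)-c_ja|\le4\eps$. If $c_j=0$, then for large $k$ we have $|w^k_j|\le\eps$ at every zero of $y^k_j$ in $[s,t]$. This applies to the last one, so $|w^k_j(t)|\le2\eps$. In both cases we conclude by letting $k\to\infty$, $t\downarrow u$ and $\eps\to0$.

$\bullet$ \emph{The hitting times.} Suppose that $\tau^k\to u<\infty$ along a subsequence. All the $y^k_j$ and $w^k_j$ vanish at $\tau^k$. So the component of $Z^k_{\tau^k}$ in the span $H$ of the $n_j$ tends to $0$, and in particular $X^\nor_u=0$. The component of $A^k$ in $H^\perp$ tends to $0$ locally uniformly, so $|V^k_{\tau^k}|\to|V^\tg_u|$. Apply \eqref{app} with $s=\tau^k$, and let $k\to\infty$ and then $t\downarrow u$. We obtain $|V_u|\le|V_u^\tg|$, that is, $V^\nor_u=0$. Hence $\tau\le u$.
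\end{proof}

\end{document}
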